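\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\sub}[1]{\underline{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}[1]{{}^2\!#1}
\newcommand{\es}{\emptyset}

\title{Pattern avoidance and Boolean twisted involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any Coxeter group with an involutive diagram automorphism, a twisted
involution generates a Boolean order ideal in the Bruhat order on twisted
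involutions if and only if it avoids an explicit family of reflection subgroup
patterns. For finite Coxeter groups we determine the minimal list of forbidden
parabolic patterns. One finite list suffices for all finite and affine Weyl
groups, whereas in general the rank of the patterns cannot be bounded.
\end{abstract}

\maketitle

\section{Introduction}
The involutions of a Coxeter group inherit a partial order from the Bruhat
order. So do the \emph{twisted involutions}, the elements that a given
involutive diagram automorphism $\theta$ sends to their inverses. For Weyl
groups, these posets arise from Borel orbits on symmetric varieties \cite{RS}.
They include the full Bruhat order, which is the case where $\theta$ exchanges
two copies of a group.

Call a twisted involution \emph{Boolean} if the order ideal it generates among
the twisted involutions is a Boolean lattice. In several cases this property is
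known to be governed by patterns:
\begin{itemize}
\item For the full Bruhat order, Tenner \cite{Te} treated types $A$, $B$ and
$D$. Gao and H\"anni \cite{GH} treated all finite Weyl groups, using the
patterns of Billey and Postnikov \cite{BP}.
\item Hultman and Vorwerk \cite{HV} proved that an involution in a symmetric
group is Boolean exactly when it avoids $4321$, $45312$ and $456123$. They also
gave a list for type $B$, and Vorwerk \cite{Vo} gave one for type $D$.
\item Meng \cite{Me} considered the non-trivial automorphism of the symmetric
group, in answer to a problem from \cite{HV}.
\end{itemize}

The results on involutions concern classical types and rely on one-line
notation. Here we remove all restrictions on the group and on $\theta$. A
pattern of a twisted involution $w$ will be its restriction to a reflection
subgroup normalized by $\theta w$. This combines the patterns of \cite{BB,BP}
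with the induced occurrences of \cite{HV}. The forbidden patterns, which we call
\emph{fans}, are specified by words in Definition \ref{def:fan}. Typically, the
word of a fan runs through the neighbours of one generator and then returns to
that generator; see Proposition \ref{pr:shape}.

\begin{theorem}\label{th:main}
Let $(W,S)$ be any Coxeter system and $\theta$ any automorphism of it with
$\theta^2=\id$. A twisted involution is Boolean if and only if it avoids all
fans.
\end{theorem}

For finite groups, parabolic subgroups suffice and we find the best possible
list.

\begin{theorem}\label{th:finite}
A twisted involution in a finite Coxeter group is Boolean if and only if none of
its parabolic patterns appears in Table \ref{tab}. No entry can be omitted: each
is non-Boolean, while all its proper parabolic patterns are Boolean.
\end{theorem}

The entries of types $A_3$, $A_4$ and $A_5$ are the three permutations of
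Hultman and Vorwerk. The crystallographic entries with two exchanged factors are
the patterns of Gao and H\"anni. Our proofs use none of the earlier
classifications.

Section \ref{se:prel} sets up normal forms and patterns. Theorem \ref{th:main}
is proved in Section \ref{se:main} and Theorem \ref{th:finite} in Section
\ref{se:finite}. In Section \ref{se:infinite} we show that finitely many fans
suffice for all affine Weyl groups, and that fans of unbounded rank are needed
in general. For infinite groups, we do not determine which fans are minimal.

\section{Preliminaries}\label{se:prel}

\subsection{Twisted involutions in Coxeter groups}
We refer to \cite{Hum} for Coxeter groups. Throughout, $S$ is finite. Two
generators are \emph{adjacent} if they do not commute. Let $V$ be the geometric
representation, with roots $\Phi$ and simple roots $\alpha_s$, so that
\[
s\alpha_t=\alpha_t+c(s,t)\alpha_s,\qquad c(s,t)=2\cos(\pi/m(s,t)).
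\]
For $J\subseteq S$, we write $W_J$, $V_J$, $\Phi_J$ for the corresponding
subgroup, subspace and roots, and $w_J$ for the longest element if $W_J$ is
finite. Put $N(w)=\{\beta\in\Phi^+:w\beta<0\}$. The generators $s$ with
$\alpha_s\in N(w)$ are the \emph{descents} of $w$.

Let $\theta$ act on $V$ by permuting the simple roots. Then $w$ is a twisted
involution if and only if $\sigma=\theta w$ satisfies $\sigma^2=1$. Define
$w\sub s=ws$ if $s$ commutes with $\sigma$, and $w\sub s=\theta(s)ws$ otherwise.
In the second case $\sigma$ is replaced by $s\sigma s$.

We need the following facts from \cite{H07,H08}. Every twisted involution has an
\emph{expression} $e\sub s_1\cdots\sub s_k$. The least possible $k$ is denoted
by $\rho(w)$, and expressions attaining it are \emph{reduced}. The Bruhat order
on twisted involutions is graded by $\rho$. We have $\rho(w\sub s)=\rho(w)-1$ if
$s$ is a descent of $w$, and $\rho(w\sub s)=\rho(w)+1$ otherwise. Finally,
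$u\le w$ if and only if a given reduced expression for $w$ has a subword which
is a reduced expression for $u$.

\begin{definition}
Suppose that $I\subseteq S$ is $\theta$-stable, that $W_I$ is finite, and that
$\tau=\theta w_I$ acts as $-1$ on $V_I$. If $x=s_1\cdots s_k$ satisfies
$\sigma=x^{-1}\tau x$ and $\ell(w)=\ell(w_I)+2k$, we write $w=(I;s_1\cdots s_k)$
and call this a \emph{normal expression}. The indices $1,\dots,k$ are its
\emph{steps}, and $s_1,\dots,s_k$ are its \emph{letters}.
\end{definition}

In this situation, $\theta$ preserves each component of $I$. A reduced
expression for $w_I$ followed by $\sub s_1\cdots\sub s_k$ is a reduced
expression for $w$. The next lemma is due to Springer
\cite[Proposition 3.3]{Sp}.

\begin{lemma}\label{le:normal}
Every twisted involution has a normal expression. If $\sigma\alpha_s=-\alpha_s$
for all descents $s$, it has one without steps.
\end{lemma}
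\begin{proof}
If $\sigma\alpha_s$ is negative and differs from $-\alpha_s$, then
$\ell(\theta(s)ws)=\ell(w)-2$, and we use induction. Otherwise, let $I$ be the
set of descents. Then $W_I$ is finite and $\sigma=-1$ on $V_I$, so
$\sigma w_I\alpha_s>0$ for $s\in I$. For $s\notin I$, the root
$\sigma w_I\alpha_s$ is congruent modulo $V_I$ to the positive root
$\sigma\alpha_s\notin V_I$, so it is positive too. Hence $\sigma w_I=\theta$.
\end{proof}

Given a normal expression, put $x_h=s_1\cdots s_h$ and
$\gamma_h=x_{h-1}\alpha_{s_h}$, and let $t_h=x_hx_{h-1}^{-1}$ be the reflection
in $\gamma_h$. Telescoping and induction on $k$, respectively, give
\begin{gather}
\gamma_h=\alpha_{s_h}+\sum_{g<h}c(s_g,s_h)\gamma_g,\label{eq:gamma}\\
xN(w)=\Phi_I^+\sqcup\{-\gamma_1,\dots,-\gamma_k\}\sqcup
\{\tau\gamma_1,\dots,\tau\gamma_k\}.\label{eq:inv}
\end{gather}
Let $V^\pm$ be the $\pm1$-eigenspaces of $\tau$, and write
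$\gamma^\pm=\gamma\pm\tau\gamma$. Since $V^-=V_I+(1-\theta)V$, the space $V^+$
has a basis indexed by the $\theta$-orbits in $S\setminus I$. A coordinate of
$\gamma^+$ is the sum of the coefficients of $\gamma$ over the orbit. We put
$d=\dim V^+$.

Appending $s_k$ to a normal expression keeps it normal exactly when
$x_{k-1}^{-1}\tau\gamma_k$ is positive and differs from $\alpha_{s_k}$. Thus
$\gamma_k^-\ne0$ is necessary. It is also sufficient if $\gamma_k$ is positive
and $\gamma_k^+$ is non-zero and differs from all earlier $\gamma_h^+$.

\subsection{Reflection subgroups and patterns}
Let $G$ be a subgroup generated by finitely many reflections, and let $\Phi_G$
be the set of roots whose reflections lie in $G$. By Dyer
\cite[Section 3]{Dy}, $G$ has a finite set $S_G\supseteq S\cap G$ of Coxeter
generators for which the inversion set of $g\in G$ is $N(g)\cap\Phi_G$.
Moreover, each $w\in W$ factors uniquely as $w=yw_G$ with $w_G\in G$ and
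$y\Phi_G^+\subseteq\Phi^+$. In particular, $N(w)\cap\Phi_G$ is the inversion set
of $w_G$. If $u\le u'$ in the Bruhat order of $G$, then $yu\le yu'$ in $W$,
because $y$ preserves signs on $\Phi_G$.

Suppose that $w$ is a twisted involution and that $\sigma$ normalizes $G$. Then
$\theta_G=\sigma w_G^{-1}=\theta y$ preserves $\Phi_G^+$, so it induces an
automorphism of $(G,S_G)$. Its square lies in $G$ and preserves $\Phi_G^+$,
hence is trivial. Thus $w_G$ is a twisted involution with respect to $\theta_G$.

\begin{definition}
The isomorphism class of $(G,S_G,\theta_G,w_G)$ is the \emph{pattern} of $w$ in
$G$. It is \emph{parabolic} if $G$ is conjugate to some $W_J$. We say that $w$
\emph{avoids} the classes that are not among its patterns.
\end{definition}

A pattern of a pattern of $w$ is a pattern of $w$, and likewise for parabolic
patterns. If $W$ is finite, $G$ is parabolic exactly when $\Phi_G$ is the
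intersection of $\Phi$ with a subspace.

\begin{example}
Let $w$ be an involution in a symmetric group and $\theta=\id$. The permutations
of a $w$-stable subset form a subgroup whose pattern is an induced occurrence in
the sense of \cite{HV}. Two subsets exchanged by $w$ give a pattern with
$\theta_G\neq\id$. So twisted patterns arise even for ordinary involutions.
\end{example}

\section{Boolean twisted involutions and pattern avoidance}\label{se:main}
Call $s,t\in S$ \emph{equivalent} if $e\sub s=e\sub t$. This means that $s=t$,
or that $t=\theta(s)$ commutes with $s$. We begin with a criterion on words,
which goes back to \cite[Proposition 3.1]{HV} and \cite[Proposition 5.1]{Vo}.

\begin{proposition}\label{pr:words}
A twisted involution is Boolean if and only if the letters of some, or
equivalently every, reduced expression are pairwise inequivalent.
\end{proposition}
\begin{proof}
The atoms below $e\sub s_1\cdots\sub s_k$ are the elements $e\sub s_i$, and a
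Boolean lattice of rank $k$ has $k$ atoms. Conversely, suppose the $e\sub s_i$
are distinct. A descent $s$ of $u$ satisfies $e\sub s\le u$, so by induction
every subword is reduced. A subword is determined by the atoms below it. Hence
the ideal is isomorphic to the lattice of subwords.
\end{proof}

Say that $I$ is \emph{small} if all its components have type $A_1$ or $A_2$. A
step $i$ is a \emph{repetition} if $s_i\in I$ or $s_i$ is equivalent to an
earlier letter.

\begin{corollary}\label{co:normal}
The element $(I;s_1\cdots s_k)$ is Boolean if and only if $I$ is small and there
is no repetition.
\end{corollary}
\begin{proof}
If $I$ is small, $w_I$ has a reduced expression which uses each element of $I$
once. These elements are inequivalent, so Proposition \ref{pr:words} applies.
Otherwise some component $J$ has at least $2|J|$ positive roots. Each letter of
an expression for $w_J$ adds at most $2$ to the length. The last one adds only
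$1$, since $\tau$ commutes with $W_J$. Hence $\rho(w_J)>|J|$, and
$w\ge w_J$ is not Boolean.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The plan is as follows. We first read off normal expressions for patterns from
one for $w$. This yields a linear test for a pattern to be Boolean, and it shows
that patterns of Boolean elements are Boolean. We then attach to each repetition
a set of reflections that detects it. In a minimal non-Boolean pattern, these
reflections must generate everything.

Fix $w=(I;s_1\cdots s_k)$. The subgroups normalized by $\sigma$ are the
$x^{-1}Gx$ with $G$ normalized by $\tau$. In what follows, $G$ is a reflection
subgroup normalized by $\tau$, and $w[G]$ is the pattern of $w$ in $x^{-1}Gx$.

\begin{lemma}\label{le:pattern}
Let $h_1<\dots<h_m$ be the steps with $t_h\in G$. Then $w[G]$ has a normal
expression $(I';s'_1\cdots s'_m)$ in $(G,S_G,\theta_G)$, where
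$\tau=\theta_Gw_{I'}$, the roots of $G_{I'}$ are $\Phi_G\cap V_I$, and
$t_{h_a}=s'_1\cdots s'_{a-1}s'_as'_{a-1}\cdots s'_1$.
\end{lemma}
\begin{proof}
The inversions of $w_I$ in $\Phi_G$ are negated by $\tau$, so Lemma
\ref{le:normal} settles the case $k=0$.

We construct factorizations $x_h=x'_hy_h$ with $x'_h\in G$ and
$y_h^{-1}\Phi_G^+\subseteq\Phi^+$, starting from $x_0'=y_0=e$. If $t_h\notin G$,
take $x'_h=x'_{h-1}$ and $y_h=y_{h-1}s_h$. If $h=h_a$, then $s_h$ lies in
$y_{h-1}^{-1}Gy_{h-1}$ and is one of its Coxeter generators. Hence
$s'_a=y_{h-1}s_hy_{h-1}^{-1}\in S_G$, and we take $x'_h=x'_{h-1}s'_a$ and
$y_h=y_{h-1}$.

Conjugation by $y_k$ maps $x^{-1}Gx$ to $G$, preserves positive roots, and turns
$\sigma$ into ${x'_k}^{-1}\tau x'_k$. By \eqref{eq:inv}, the pattern has length
$|\Phi_G\cap\Phi_I^+|+2m$, so its expression is normal.
\end{proof}

If $I$ is small, then so is $I'$, since $G_{I'}$ is a reflection subgroup of
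$W_I$.

\begin{proposition}[\bf A sufficiency criterion]\label{pr:suff}
If $I$ is small and the vectors $\gamma_h^+$ with $t_h\in G$ are linearly
independent, then $w[G]$ is Boolean.
\end{proposition}
\begin{proof}
Let $\beta_a\in\Phi_G^+$ be the root of $s'_a$. For each $a$, the roots
$\beta_1,\dots,\beta_a$ have the same span as $\gamma_{h_1},\dots,\gamma_{h_a}$.
Hence the $\beta_a^+$ are independent. But $\beta^+=0$ for $\beta\in V_I$, and
$(\theta_G\beta)^+=(\tau w_{I'}\beta)^+=\beta^+$ for all $\beta$. So $w[G]$ has
no repetition.
\end{proof}

\begin{proposition}[\bf A necessity criterion]\label{pr:nec}
Every pattern of a Boolean twisted involution is Boolean.
\end{proposition}
\begin{proof}
We show that if step $a$ of $w[G]$ is a repetition, then so is step $h=h_a$ of
$w$. Put $s=s_h$, $v=(I;s_1\cdots s_{h-1})$ and $H=x_{h-1}^{-1}Gx_{h-1}$. The
isomorphism in Lemma \ref{le:pattern} identifies $v_H$ with
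$(I';s'_1\cdots s'_{a-1})$ and $s\in S_H$ with $s'_a$. Thus the atom
$b=e\sub s$, formed in $(H,S_H,\theta_H)$, satisfies $b\le v_H$.

Write $v=yv_H$. Then $yb\le v$ in $W$. The element $yb$ is a twisted involution,
because $\theta yb=\theta_Hb$ is an involution. It has $s$ as a descent, because
$b$ does. Hence $e\sub s\le yb\le v$ in $W$, so $h$ is a repetition.
\end{proof}

\begin{definition}\label{def:active}
Let $i$ be a repetition and $s=s_i$. We define its \emph{active} steps and a set
$I_0\subseteq I$ according to three exhaustive cases.
\begin{enumerate}
\item[(R1)] $s\in I$ and $s$ is not an earlier letter. A step $h<i$ is active if
$s_h$ is adjacent to $s$. Put $I_0=\{s\}$.
\item[(R2)] $s$ is an earlier letter, last occurring at step $j$. The active
steps are $j$ and those $h$ with $j<h<i$ and $s_h$ adjacent to $s$. Put
$I_0=\es$.
\item[(R3)] $s\notin I$ is not an earlier letter, but $t=\theta(s)$ commutes
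with $s$ and first occurs at step $j<i$. The active steps are $j$, those $h<j$
with $s_h$ adjacent to $t$, and those $h<i$ with $s_h$ adjacent to $s$. Let
$I_0$ be the union of the components of $I$ that contain a neighbour of $s$.
\end{enumerate}
The repetition is \emph{spanning} if $V$ is spanned by $V_{I_0}$ and the roots
$\gamma_h,\tau\gamma_h$ with $h$ active.
\end{definition}

\begin{proposition}[\bf A pattern criterion]\label{pr:detect}
Given a repetition, suppose that $G$ contains $I_0$ and $t_h$ for all active
$h$. Then $w[G]$ is not Boolean.
\end{proposition}
\begin{proof}
We use two observations. First, for $r\in S$, the reflection $x_hrx_h^{-1}$ is
the conjugate of $x_{h-1}rx_{h-1}^{-1}$ by $t_h$, and the two are equal if $s_h$
commutes with $r$. Second, let $P_h$ be generated by the $t_g\in G$ with
$g\le h$. By Lemma \ref{le:pattern}, $P_h$ is the standard parabolic subgroup of
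$G$ generated by the $s'_a$ with $h_a\le h$. So an element of $S_G\cap P_h$ is
one of these letters.

In case (R1), $t_i$ is the conjugate of $s$ by a product of active $t_h$. Hence
$t_i\in G$ and $s\in P_i$. Thus $s$ lies in $I'$ and is a letter of $w[G]$.

In case (R2), $t_i$ is the conjugate of $t_j$ by such a product, so
$t_i\in P_{i-1}$. The letter of $w[G]$ coming from step $i$ therefore lies in
$P_{i-1}$, and it has occurred before.

In case (R3), the first observation gives $t\in P_j$, so $t$ is a letter of
$w[G]$. The components of $I$ are $\theta$-stable, so $W_{I\setminus I_0}$ fixes
$\alpha_t$. As $I_0\subseteq G$, we get $w_{I'}\alpha_t=w_I\alpha_t$, and hence
\[
\theta_G\alpha_t=\theta w_Iw_{I'}\alpha_t=\alpha_s.
\]
In particular $s\in G$. As in case (R1), $s$ is then a letter of $w[G]$. It is
equivalent to $t$ with respect to $\theta_G$.

In each case, $w[G]$ has a repetition.
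\end{proof}

\begin{definition}\label{def:fan}
A \emph{fan} is a twisted involution of one of the following kinds.
\begin{enumerate}
\item It has $\sigma=-1$, and $W$ has type $A_3$ or $I_2(m)$ with
$4\le m<\infty$.
\item It has a normal expression in which $I$ is small, there is a repetition,
and every repetition is spanning.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fans are not Boolean, so Boolean elements avoid them by Proposition
\ref{pr:nec}.

Conversely, given a non-Boolean element, choose a non-Boolean pattern of it with
least length and, subject to this, with fewest generators. Call such a pattern
\emph{minimal}, and rename it $w=(I;s_1\cdots s_k)\in W$. By minimality, $S$
consists of $I$, the letters and their images under $\theta$.

If $I$ is not small, it contains a subset $J$ of type $A_3$ or $I_2(m)$ with
$m\ge4$. The pattern $w[W_J]$ is a fan of the first kind, and minimality forces
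$W=W_J$.

If $I$ is small, there is a repetition. For any repetition, let $G$ be generated
by $I_0$ and the reflections $t_h,\tau t_h\tau$ with $h$ active. Then $w[G]$ is
not Boolean by Proposition \ref{pr:detect}, so it has the same length as $w$. By
\eqref{eq:inv}, $G$ contains $W_I$ and every $t_h$, and therefore every letter.
Being normalized by $\tau$, it also contains their images under $\theta$. Thus
$G=W$, and the roots of its generating reflections span $V$. So $w$ is a fan.
\end{proof}

\subsection{The shape of a fan}
The spanning condition severely restricts both the word and the Coxeter graph.

\begin{proposition}\label{pr:shape}
\begin{enumerate}
\item[(a)] A spanning repetition with $z$ active steps satisfies $d\le z$ and
$|S|\le 2z+|I_0|$.
\item[(b)] Suppose that no $r\in S\setminus I$ is adjacent to $\theta(r)$, and
that the first repetition is spanning. Then all earlier steps are active, and
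their letters represent each $\theta$-orbit in $S\setminus I$ exactly once. Thus
the expression begins with one of
\begin{align*}
&\mathrm{(F1)}\quad(I;u_1\cdots u_r\,s),\quad s\in I,\\
&\mathrm{(F2)}\quad(I;s\,u_1\cdots u_r\,s),\\
&\mathrm{(F3)}\quad(I;v_1\cdots v_q\,\theta(s)\,u_1\cdots u_r\,s),
\end{align*}
where each $u_h$ is adjacent to $s$ and each $v_h$ to $s$ or $\theta(s)$.
\item[(c)] If moreover $I$ is small and the whole expression is {\rm(F1)} or
{\rm(F2)}, then $w[G]$ is Boolean whenever $\Phi_G$ does not span $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
The active $\gamma_h^+$ span $V^+$, so (a) is a dimension count. In (b), let $i$
be the first repetition. The earlier letters lie in distinct orbits outside $I$,
whence $i-1\le d\le z\le i-1$.

In (c), equation \eqref{eq:gamma} shows that $\gamma_1^+,\dots,\gamma_{i-1}^+$
are independent, and that $\gamma_i^+$ is a combination of them with all
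coefficients non-zero. It also shows that $\alpha_s$ lies in the span of
$\gamma_1,\dots,\gamma_i$. Hence all the $\gamma_h,\tau\gamma_h$ together span
$V$, and $G$ omits some $t_h$. Now apply Proposition \ref{pr:suff}.
\end{proof}

\section{Finite Coxeter groups}\label{se:finite}
In this section $W$ is finite. Call $w$ \emph{critical} if it is not Boolean but
all its proper parabolic patterns are. Every non-Boolean element has a critical
parabolic pattern. By Proposition \ref{pr:nec}, Theorem \ref{th:finite}
therefore amounts to the claim that Table \ref{tab} lists the critical elements
up to isomorphism.

We write $X$ for a type with $\theta=\id$, and $\tw X$ for a type with
$\theta\neq\id$. The symbol $X^2$ denotes two copies of $X$ exchanged by
$\theta$; in that case all letters are taken from one copy. Paths are numbered
$1,\dots,n$, with the label $4$ or $5$ on the edge $12$ in $B_n$ and $H_n$. In
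$D_n$, the nodes $n-1$ and $n$ are attached to the end of the path
$1,\dots,n-2$. In $E_6$, node $2$ is attached to the middle of the path
$1,3,4,5,6$.

\begin{table}[ht]
\begin{tabular}{l|l}
Type & Critical elements\\ \hline
$I_2(m)$, $\tw I_2(m)$, $I_2(m)^2$, $\tw A_3$, $\tw F_4$ & all non-Boolean elements\\
$A_3^2$, $B_3^2$, $H_3^2$ & $(\es;2132)$\\
$D_4^2$ & $(\es;21342)$\\ \hline
$A_3$, $B_3$, $H_3$ & all $(13;x)$ with at least two steps\\
$B_3$ & $(2;132)$\\
$H_3$ & $(2;132)$, $(2;1321)$\\
$A_4$ & $(24;132)$\\
$B_4$ & $(13;243)$, $(24;132)$, $(24;1321)$\\
$H_4$ & $(13;243)$, $(24;132)$, $(24;1321)$, $(24;13212)$\\
$F_4$ & $(24;132)$, $(24;1323)$\\
$A_5$, $B_5$ & $(135;243)$\\
$D_4$ & $(2;1342)$\\
$D_5$ & $(13;2453)$\\
$E_6$ & $(146;2354)$\\ \hline
$\tw A_4$ & $(\es;121)$, $(\es;1213)$, $(\es;1232)$\\
$\tw A_5$ & $(\es;2132)$, $(3;124)$, $(3;1243)$\\
$\tw A_6$ & $(\es;2132)$, $(\es;21324)$\\
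$\tw D_4$ & $(2;132)$, $(2;1324)$\\
$\tw D_5$ & $(13;243)$, $(13;2435)$\\
$\tw E_6$ & $(2;3143)$
\end{tabular}
\caption{The forbidden patterns for finite Coxeter groups.}\label{tab}
\end{table}

Let $w$ be critical. By Proposition \ref{pr:words}, its type is $X$, $\tw X$ or
$X^2$ with $X$ irreducible. If $I$ is not small, the proof of Theorem
\ref{th:main} shows that $w$ is a fan of the first kind, and these lie in the
first row of the table. So assume that $I$ is small. Two principles guide the
search.
\begin{itemize}
\item Every repetition in every normal expression for $w$ is spanning.
Otherwise, apply Proposition \ref{pr:detect} to the parabolic subgroup of the
subspace in Definition \ref{def:active}.
\item Removing the last step of $w$ leaves a Boolean or critical element.
Indeed, by Lemma \ref{le:pattern}, its patterns are prefixes of those of $w$.
\end{itemize}
We therefore first find the \emph{initial} critical elements, whose only
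repetition is the last step. We then append one letter at a time. A letter never
follows itself, and normality is checked by the test in Section \ref{se:prel}.

\subsection{The first three rows}
A non-Boolean element with $|S|=2$ and $I$ small has length at least $5$.
Indeed, it has at least two steps, and $I=\es$ with two equivalent letters would
give an element of length $4$ in $A_1\times A_1$.

In the types of the first row, all proper parabolic patterns are Boolean. This
is clear except for $\tw F_4$. There $\sigma$ exchanges the two orbits of roots.
So a non-trivial proper parabolic subgroup normalized by $\sigma$ has type
$A_1\times A_1$ or $B_2$, with the generators exchanged. Its pattern has
$I'=\es$ and length at most $4$.

In type $X^2$, every twisted involution is $(\es;x)$ with $x$ in one copy. An
initial critical element has the form (F2), so $X$ is a star with centre $s$. If
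$X$ is not dihedral, this gives the second and third rows, which are critical by
Proposition \ref{pr:shape}(c). Appending some $u_h$ creates a repetition with
$z=2<d$.

\subsection{Ordinary involutions}
Let $\theta=\id$ and $|S|\ge3$. The graph is a tree, and $I$ contains no two
adjacent nodes. Consider an initial critical element, of the form (F1) or (F2).
Let $K=\{s,u_1,\dots,u_r\}$. Each node outside $K$ lies in $I$ and is a leaf
attached to $K$. The active roots and $V_{I_0}$ span $V_K$, and
\[
\tau\alpha_u\equiv\sum_{a\notin K}c(a,u)\alpha_a\pmod{V_K}\qquad(u\in K).
\]
So the repetition is spanning exactly when each node of $K$ has at most one
neighbour outside $K$.

We may assume the form (F1). Indeed, in (F2) the condition $\gamma_1^-\ne0$
gives $s$ a neighbour $a\in I$. If $m(a,s)=3$, then
$(I;s)=((I\setminus\{a\})\cup\{s\};a)$, which converts the expression to (F1).
If $m(a,s)>3$, the graph is a path, $r=1$ and $m(s,u_1)=3$. Replacing $su_1s$ by
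$u_1su_1$ then leads to the previous case.

Thus the graph consists of $r\le3$ legs of length one or two attached to $s$,
and $I$ consists of $s$ and the ends of the long legs. For $r\ge2$, the
expression (F1) is normal except in type $A_3$, where $\gamma_3^-=0$. It is then
critical by Proposition \ref{pr:shape}(c). It remains to consider $r=1$ and the
extensions.

\smallskip\noindent\emph{One leg.} Here the type is $A_3$, $B_3$ or $H_3$, and
$I=\{1,3\}$. Every $(13;x)$ with at least two steps is non-Boolean. A
non-Boolean proper parabolic pattern has length at least $5$. So it would be the
longest element of some $I_2(5)$ in $H_3$, with $|I'|=1$. The plane of this
subgroup would be spanned by the line $V^+$ and a root in $V^-$. But $V^+$
contains a root of $H_3$, and $I_2(5)$ has no orthogonal roots. Hence all these
elements are critical.

\smallskip\noindent\emph{Three legs, or two long legs.} These are the entries of
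types $D_4$, $D_5$, $E_6$, $A_5$ and $B_5$. Appending the end of a long leg gives
$z=1<d$. Appending some $u_h$ gives $z=2$ and $I_0=\es$, whereas $d=3$ or
$|S|=5$. By Proposition \ref{pr:shape}(a), no extension is critical.

\smallskip
For the remaining cases we use a lemma.

\begin{lemma}\label{le:two}
Let $w$ be non-Boolean. Suppose either that $\theta=\id$ and the graph is a path
with $|S|=3$, $I=\{2\}$ or $|S|=4$, $I=\{2,4\}$, or that the type is $\tw D_4$
and $I=\{2\}$. If two of the $\gamma_h^+$ are proportional, $w$ is not critical.
Otherwise $w$ is critical, provided that $|S|=3$ or no three of the $\gamma_h^-$
are proportional.
\end{lemma}
\begin{proof}
Here $d=2$ and $\dim V^-=|S|-2$. Suppose that two vectors $\gamma_h^+$ span the
same line $L$, and let $\Phi_G=\Phi\cap(L\oplus V^-)$. Then $I'=I$, the set
$S_G\setminus I'$ is one orbit, and $w[G]$ has at least two steps. The orbit is
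not an adjacent pair. For $\theta=\id$ this is because $|S_G|\le|I|+1$. In $D_4$
it is because parabolic subgroups of rank three have type $A_3$ or
$A_1\times A_1\times A_1$. So $w[G]$ has a repetition.

Under the other hypotheses, a proper $\tau$-stable subspace contains at most two
of the $\gamma_h$, since it omits part of $V^+$ or of $V^-$. Proposition
\ref{pr:suff} applies.
\end{proof}

\noindent\emph{Two legs, not both long.} Number the path so that the initial
element is $(2;132)$ or $(24;132)$. Put $p=c(1,2)$, $q=c(2,3)$ and $p'=c(3,4)$.
If $|S|=3$, set $p'=0$ and assume $q=1$. For $\gamma=\sum a_i\alpha_i$ we have,
in the obvious bases,
\[
\gamma^+=(a_1,a_3),\qquad\gamma^-=(2a_2-pa_1-qa_3,\;2a_4-p'a_3).
\]
The word $132$ has $\gamma_h^+=(1,0),(0,1),(p,q)$. Appending $1$, $3$ or $4$
gives $(p^2-1,pq)$, $(pq,q^2-1)$ or $(0,p')$, respectively. By Lemma
\ref{le:two}, we can only append $1$ if $p>1$, or $3$ if $q>1$. This settles
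$A_4$ and, after reversing the numbering, the entries $(13;243)$ of $B_4$ and
$H_4$. Let $\varphi=2\cos(\pi/5)$.
\begin{itemize}
\item For $p=\sqrt2$, the word $1321$ has
$\gamma_4=\alpha_1+\sqrt2(\alpha_2+\alpha_3)$. In $B_3$ it is not normal, as
$\gamma_4^-=0$. In $B_4$ it is critical, since the $\gamma_h^-$ are
proportional to $(1,0),(1,1),(1,1),(0,1)$. Appending $2$, $3$ or $4$ gives
$\gamma_5^+$ proportional to $(0,1)$, $(1,0)$ or $(0,1)$.
\item For $p=\varphi$, the word $1321$ has
$\gamma_4=\varphi(\alpha_1+\alpha_2+\alpha_3)$, and again $3$ and $4$ cannot
follow. Appending $2$ gives $\gamma_5=\alpha_1+\varphi(\alpha_2+\alpha_3)$. In
$H_3$ we have $\gamma_4^-\neq0=\gamma_5^-$, so $1321$ is critical and $13212$ is
not normal. In $H_4$ both are critical, since the $\gamma_h^-$ are proportional
to $(1,0),(1,1),(\varphi,1),(1,\varphi),(0,1)$. Appending $1$, $3$ or $4$ to
$13212$ gives $\gamma_6^+$ proportional to $(0,1)$, $(\varphi,1)$ or $(0,1)$.
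\item For $q=\sqrt2$, the type is $F_4$. The word $1323$ has
$\gamma_4=\sqrt2(\alpha_1+\alpha_2)+\alpha_3$. It is critical, since the
$\gamma_h^-$ are proportional to $(1,0),(\sqrt2,1),(1,\sqrt2),(0,1)$. Appending
$1$, $2$ or $4$ gives $\gamma_5^+$ proportional to $(0,1)$, $(1,0)$ or
$(1,\sqrt2)$.
\end{itemize}
In each case Lemma \ref{le:two} excludes further extensions.

\subsection{Twisted types $D_n$ and $E_6$}
In these types, $I$ consists of pairwise non-adjacent fixed nodes, and
Proposition \ref{pr:shape}(b) applies.

In $\tw D_n$ with $n\ge4$, write $a=n-3$ and $b=n-2$, and let $f,f'$ be the
exchanged leaves. Their orbit must contain a letter. Up to symmetry, an initial
critical element therefore has $s=b$ or $s=f$.
\begin{itemize}
\item If $s=b\in I$, the element is $(I;afb)$. The other fixed nodes lie in $I$,
so $n\le5$.
\item If $s=b\notin I$, then $\gamma_1^-\ne0$ forces $a\in I$. Hence $n=4$, and
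the element is $(a;bfb)=(b;afb)$.
\item If $s=f$, the nodes $1,\dots,n-3$ lie in $I$, so $n=4$ and $I=\{a\}$. The
candidates are $(a;f'bf)=(a;fbf)=(a;bfb)$, found already, and
$(a;bf'f)=(b;af'f)$. In the last expression the first step is inactive, so that
element is not critical.
\end{itemize}
This leaves $(2;132)$ in $\tw D_4$ and $(13;243)$ in $\tw D_5$. Both are
critical by Proposition \ref{pr:shape}(c). In both, the $\gamma_h^+$ are
$(1,0),(0,1),(1,1)$, and appending $f'$ gives $\gamma_4^+=(1,2)$.

In $\tw D_4$, the vectors $\gamma_h^-$ of $(2;1324)$ are $-\alpha_2$,
$\alpha_3-\alpha_4-\alpha_2$, $\alpha_3-\alpha_4$ and $-\alpha_2$. So this
element is critical by Lemma \ref{le:two}. Appending $1$ or $3$ to either word,
or $2$ to the longer one, gives the root $\alpha_2+\alpha_3$,
$\alpha_1+\alpha_2$ or $\alpha_4$. The same lemma excludes all three.

In $\tw D_5$, appending $1$, $2$ or $4$ to $243$ or $2435$ violates Proposition
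\ref{pr:shape}(a). Appending $3$ to $2435$ gives $\gamma_5=\alpha_5$. As
$\gamma_2=\alpha_4$, the pattern for $G=W_{\{3,4,5\}}$ is then not Boolean. It
remains to see that $(13;2435)$ is critical. We have
\[
\gamma_1^-=\gamma_4^-=-\alpha_1-\alpha_3,\qquad
\gamma_2^-=\alpha_4-\alpha_5-\alpha_3,\qquad
\gamma_3^-=\alpha_4-\alpha_5-\alpha_1.
\]
By Proposition \ref{pr:suff}, only subspaces containing three of the $\gamma_h$
matter. There are two proper $\tau$-stable ones, given by the steps $1,2,4$ and
$1,3,4$. Both have type $\tw A_4$, with simple roots
\[
\alpha_2,\ \alpha_3+\alpha_5,\ \alpha_4,\ \alpha_1+\alpha_2+\alpha_3
\quad\text{and}\quad
\alpha_2,\ \alpha_3+\alpha_4,\ \alpha_5,\ \alpha_1+\alpha_2+\alpha_3.
\]
The patterns are $(\es;132)$ and $(\es;123)$, which are Boolean.

In $\tw E_6$, the orbit $\{1,6\}$ contains a letter, so $s\notin\{2,4\}$. Hence
$2\in I$. Then $4\notin I$ is a letter, and we may assume $s=3$. Suppose that
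$4$ precedes the first letter from $\{3,5\}$. Then it can be moved to the front,
and $(2;4)=(4;2)$ produces an expression with an inactive step. Otherwise, up to
commutation, the word is $3143$, $5143$ or $6543$. These give the same element,
because $(2;3)=(2;5)$ and $(2;1)=(2;6)$. It is critical by Proposition
\ref{pr:shape}(c). Appending any of $1,2,4,5,6$ to $3143$ gives $z\le2<d$.

\subsection{Twisted type $A_n$}
Let $n\ge4$. We first show that a critical element has $d\le3$. This follows
from Proposition \ref{pr:shape}(b) unless $n$ is even and $I=\es$. In that case,
consider the first repetition. The active letters lie in the orbits of $s$ and
its neighbours, and only the middle orbit can contribute two. So $z\le4$.
Equality requires both middle generators to be active, with the orbit of $s$
next to them. By \eqref{eq:gamma}, the two middle simple roots are then
combinations of active roots. They have the same image in $V^+$, so the active
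$\gamma_h^+$ are dependent. Thus $d\le3$.

Write $\sigma=-v$, where $v=w_0w$ is an involution of $\{1,\dots,n+1\}$. The
element $(I;x)$ corresponds to $v=x^{-1}w_0w_Ix$. Draw the $2$-cycles of $v$ as
arcs. There are $d$ arcs, and if $v$ has $\nu\geq1$ fixed points, $I$ has type
$A_{\nu-1}$. A fixed point is \emph{exposed} to an arc if it does not lie under
that arc.

For an arc $A=(i,j)$ with $i<j$, put $\delta_A=e_i-e_j$. The inversions of $w$
are the roots $e_i-e_j$ with $i<j$ and $v(i)<v(j)$. By \eqref{eq:inv}, the
vectors $x^{-1}\gamma_h^+$ are, up to sign,
\begin{itemize}
\item $\delta_A-\delta_B$ for each pair of crossing arcs;
\item $\delta_A-\delta_B$ and $\delta_A+\delta_B$ for each pair of arcs lying
side by side;
\item $\delta_A$ for each fixed point exposed to $A$.
\end{itemize}
If $\nu\le3$ and these vectors are independent, $w$ is Boolean. If there are
more than $d$ of them, or more than $d+1$ when $\nu=1$, then $w$ is not Boolean
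by Corollary \ref{co:normal}.

Parabolic patterns correspond to set partitions whose blocks are permuted by
$v$. A stable block gives the diagram obtained by deleting all other arcs and
fixed points. Two exchanged blocks use one endpoint from each of at most three
arcs. Some such pair has a non-Boolean pattern exactly when there are three arcs
of which no two are nested. The non-Boolean diagrams on four points are those
with $\nu=4$ and those where an arc has two exposed points. We may therefore
assume that $\nu\le3$ and that each arc has at most one exposed point. Then
$d\ge2$. We work up to mirror images, which are isomorphic.

\smallskip\noindent\emph{Two arcs.} Nested arcs give independent vectors.

For crossing arcs, dependence requires both to have an exposed point. If it is
the same point, the diagram contains $(24)(35)$, which is the non-Boolean element
$(\es;121)$. Otherwise it contains $(14)(36)=(3;124)$, which is also
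non-Boolean.

For arcs side by side, dependence requires $\nu\ge1$. A point exposed to both
arcs yields $(23)(45)=(\es;1213)$ or $(12)(45)=(\es;1232)$, both non-Boolean.
Otherwise the diagram is $(13)(45)=(\es;123)$, which is Boolean, or
$(13)(46)=(3;1243)$, which is not.

The five non-Boolean diagrams just found are critical, since every deletion
leaves a Boolean diagram. Note also that $(13)(45)$ is the only Boolean diagram
with two arcs and dependent vectors.

\smallskip\noindent\emph{Three arcs.} Let $w$ be critical. Some two arcs are
nested.

Suppose that one arc is nested with both others. The dependence must then come
from the other two arcs. With the fixed points, these form the diagram
$(13)(45)$. The first arc encloses everything, so deleting it does not change
$w$, and $w$ is Boolean. This is a contradiction.

Hence an arc $C$ lies under an arc $A$, and the third arc $B$ is nested with
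neither. Placing $B$ on the left and ignoring fixed points leaves three cases.
\begin{itemize}
\item $(12)(36)(45)$. This is $(\es;2132)$ in $\tw A_5$, which is not Boolean.
\item $(14)(26)(35)$. Dependence requires two arcs with exposed points. By the
two-arc analysis, neither is $B$. So the diagram contains $(15)(37)(46)$, which
is the non-Boolean element $(\es;2132)$ in $\tw A_6$.
\item $(13)(26)(45)$. Dependence requires a fixed point. By the two-arc
analysis, it is unique and lies under $B$ or $C$. Its three positions give
$(14)(27)(56)=(\es;2134)$ and $(13)(27)(46)=(\es;2143)$, which are Boolean, and
$(14)(37)(56)=(\es;21324)$, which is not.
\end{itemize}
Each of the three non-Boolean diagrams has a nested pair, and every deletion
leaves a Boolean diagram. So they are critical. This completes the proof of
Theorem \ref{th:finite}. \qed

\begin{remark}
The entry $(\es;2132)$ of type $\tw A_6$ is the permutation $3416725$ or its
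inverse. This permutation contains none of the nineteen classical patterns
printed in the abstract of \cite{Me}. The patterns of size seven there thus
appear to need correction.
\end{remark}

\section{Infinite Coxeter groups}\label{se:infinite}
The patterns in Table \ref{tab} have at most eight generators. No such bound
holds for all Coxeter groups.

\begin{example}
Let the graph be a star with centre $s$ and leaves $u_1,\dots,u_r$, where
$r\ge3$, and let $\theta=\id$. The involution $(s;u_1\cdots u_rs)$ is a fan. By
Proposition \ref{pr:shape}(c), all its patterns with at most $r$ generators are
Boolean.
\end{example}

Affine groups, on the other hand, behave like finite ones.

\begin{proposition}
There is a finite set of fans whose avoidance characterizes the Boolean twisted
involutions in all finite and affine Weyl groups, for every $\theta$.
\end{proposition}
\begin{proof}
We show that only finitely many minimal patterns occur. A reflection subgroup of
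one of these groups is a product of finite and affine Weyl groups, so each node
has at most four neighbours. At the first repetition of a minimal pattern, this
gives $z\le9$ and $|I_0|\le8$. Hence $|S|\le26$, and there are finitely many
possibilities for $(W,S,\theta,I)$. Fix one with $W$ infinite. By minimality,
$W$ is an irreducible affine group or a product of two exchanged copies of one.

The walls of $W$ in Euclidean space form finitely many parallel families, say
$F$ of them. Each has the form $\{\xi=j\}$, $j\in\mathbb Z$, for an affine
function $\xi$. The map $\tau$ fixes the barycentre $o$ of the face of the
fundamental alcove $C$ that is fixed by $W_I$. All values $\xi(o)$ are rational,
so we can choose an integer $M>1$ with every $(M-1)\xi(o)$ an integer. Dilation
by $M$ about $o$ then maps walls to walls and commutes with $\tau$. The image
walls are those of a reflection subgroup $G\cong W$ normalized by $\tau$, and
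they comprise every $M$th wall of each family.

The inversions of $w=(I;x)$ correspond to the walls separating $xC$ from
$\tau xC$. In each family, these walls are consecutive. So the length of $w[G]$
differs from $\ell(w)/M$ by at most $F$. Boolean elements of $G$ have length at
most $2|S|$. If $\ell(w)$ is large, $w[G]$ is therefore non-Boolean and shorter
than $w$. Thus minimal patterns have bounded length.
\end{proof}

Not every fan is minimal. For instance, $54321=(24;1321)$ is a fan, but it
contains $4321$. Theorem \ref{th:finite} removes all such redundancy for
parabolic patterns in finite groups. We leave the analogous task open.

\begin{problem}
Determine which fans in infinite Coxeter groups have only Boolean proper
patterns. In particular, find the minimal list for the affine Weyl groups.
\end{problem}

\end{document}
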